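\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}

\title{A short proof of the Desjardins--Winter density theorem for del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Keywords:} Zariski density, del Pezzo surfaces, multisections\end{center}

\begin{abstract}
Desjardins and Winter showed that, over a field $k$ of characteristic 0, the del Pezzo surface $y^2=x^3+az^6+bz^3w^3+cw^6$ has a Zariski dense set of rational points as soon as one anticanonical curve other than $z=0$ and $w=0$ carries a rational point of infinite order. They also proved the converse for finitely generated $k$. We give a short proof of both statements that can be checked by hand. An explicit formula maps the given curve onto a multisection of the anticanonical fibration, and the behavior of this formula at a single point shows that the multisection is not torsion. The only arithmetic input is Northcott's theorem, applied to the torsion points of $y^2=x^3+1$. Neither computer algebra nor Merel's theorem is needed.
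\end{abstract}

\section{Introduction}

Del Pezzo surfaces are the smooth, projective, geometrically integral surfaces whose anticanonical class $-K$ is ample, and their arithmetic becomes harder as the degree $K^2$ goes down. In degree at least 3, one rational point is enough to make the surface unirational, and in degree 2 a sufficiently general one is; see \cite{STVA} and the references there. In degree~1 there is always a rational point. Here unirationality is known for conic bundles in characteristic different from 2 \cite{KM17} and for certain surfaces of Picard rank~1 \cite{CLOP}, but over $\Q$ even the Zariski density of the rational points is open in general.

For one family of surfaces of degree 1, Desjardins and Winter \cite{DW} reduced the question of density to finding a single suitable point. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main result}

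Let $S$ be a del Pezzo surface of degree 1, written as a sextic in Weierstrass form in the weighted projective space $\P(2,3,1,1)$ with coordinates $(x:y:z:w)$. Its anticanonical pencil is given by $(z:w)$. We write $\E\longrightarrow\P^1$ for the elliptic surface that results from blowing up the base point $(1:1:0:0)$, with the exceptional curve as zero section.

\begin{theorem}[{\cite[Theorem 1.1]{DW}}]\label{main}
Over a field $k$ of characteristic 0, consider a del Pezzo surface
\begin{equation}\label{eqS}
S\colon\; y^2=x^3+az^6+bz^3w^3+cw^6,\qquad a,b,c\in k,\quad ac\neq0.
\end{equation}
Suppose that some point of $S(k)$ with $zw\neq0$ has infinite order on its fiber of $\E$. Then $S(k)$ is Zariski dense in $S$. Conversely, if $k$ is finitely generated over $\Q$ and $S(k)$ is Zariski dense in $S$, then there is such a point.
\end{theorem}

\begin{remark}
In the first statement we allow the fiber to be singular, in which case the order is taken in the group of its non-singular points. The point that we find for the converse lies on a smooth fiber.
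\end{remark}

\begin{remark}\label{earlier}
The proof in \cite{DW} attaches to a varying point $R$ of the given fiber a curve $C_R\in|{-3K_S}|$ with three singular points. It treats separately the cases in which $C_R$ contains a section, has genus 0, or has genus 1. In the last case the curves $C_R$ form a second elliptic surface, with a section $R\longmapsto D_R$. This section is shown to have infinite order by means of a Weierstrass model, computed with \texttt{magma}, whose coefficient is a polynomial of degree~81. The converse is deduced from Merel's theorem \cite{Merel}, which Colliot-Th\'el\`ene extends to finitely generated fields in the appendix to \cite{DW}.

Nijgh \cite{Nijgh} extended this method to a larger family of surfaces; see the accounts in \cite[Section 2.1]{DJ} and \cite[Section 1]{DSW}. Demeio, Streeter and Winter \cite{DSW} used the same curves to prove the Hilbert property for surfaces in that family. These arguments also pass through the density of the rational points on the total space of the curves $C_R$. Our proof bypasses that step, and we do not reprove these further results.
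\end{remark}

\begin{remark}\label{credit}
We borrow the following ideas. The point that we construct is the point $D_R$ of \cite{DW}, up to interchanging $z$ and $w$. We find it from Koll\'ar's observation, recorded in \cite[Remark 2.3]{DW}, that $C_R$ is the preimage of a tangent plane section of a cubic surface, together with Fermat's classical method for making a cubic polynomial a cube. Proving density with one non-torsion multisection that has infinitely many rational points is a standard strategy \cite{BT}, which was applied in degree 1 by Ulas \cite{U07,U08} and by Salgado and van Luijk \cite{SL14}. The use of heights to control torsion in a family of twists is standard as well. What we add is a short formula for $D_R$, and the observation that the curve traced out by $D_R$ is already such a multisection. The geometry of $C_R$ and the order of $D_R$ on it then play no role.
\end{remark}

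\subsection{Set-up and idea of the proof}

From now on $k$, $S$ and $\E$ are as in Theorem \ref{main}. Put $g(u)=au^2+bu+c$. Setting $w=1$ and $z=t$, we work on the affine open subset
$$U\colon\; y^2=x^3+g(t^3)$$
of $S$. For a fixed value of $t$, this is a Weierstrass equation for the fiber of $\E$ above $(t:1)$. That fiber is geometrically integral, and it is smooth exactly when $g(t^3)\neq0$.

We write down a rational map $\varphi=(X,Y,T)$ from the given fiber to $U$ such that $T$ is not constant, and such that at the origin of the fiber $X$ has a pole while $T$ does not. Over a finitely generated field, all rational torsion points of smooth fibers in $U$ lie on finitely many curves of the form $x^3=\theta g(t^3)$. Because of the pole, none of these curves contains the image of $\varphi$. So $\varphi$ turns infinitely many rational points on one fiber into points of infinite order on infinitely many fibers.

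\subsection{Contents of the paper}

Section \ref{construction} contains the construction of $\varphi$, and Section \ref{torsion} the statement about torsion. The two are combined in Section \ref{proofmain} to prove Theorem \ref{main}. Section \ref{examples} illustrates the formulas on two surfaces over $\Q$.

\section{Constructing a multisection}\label{construction}

We only consider the fiber above $(1:1)$; the general case will follow by rescaling $z$.

\begin{notation}\label{setup}
Put $d=a+b+c$ and $e=2a+b$, so that
$$g(1+v)=d+ev+av^2.$$
Let $\F$ be the fiber of $\E$ above $(1:1)$, with affine equation $q^2=p^3+d$. Its point at infinity~$\infty$ is smooth, also when $d=0$. The functions $p$ and $q$ have poles of order 2 and 3 there, and $p^3/q^2$ takes the value 1. In the function field $k(\F)$ we set
$$A=\frac{3p^4}{4q^2}-p,\qquad B=\frac{ep^2}{2q^2},\qquad C=\frac{e^2}{4q^2}-a.$$
Then
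\begin{equation}\label{values}
(A/p)(\infty)=-\tfrac14,\qquad B(\infty)=0,\qquad C(\infty)=-a.
\end{equation}
In particular $A$ and $A^3-C$ have a pole at $\infty$, so $A^3-C\neq0$.
\end{notation}

\begin{definition}\label{defphi}
We define $s,r,X,Y,T\in k(\F)$ by
$$s=\frac{3(B-A^2)}{A^3-C},\qquad r=3A+3Bs+Cs^2,$$
$$X=p+r,\qquad Y=q+\frac{3p^2+es}{2q}\,r,\qquad T=1+As.$$
\end{definition}

\begin{proposition}\label{multisection}
These functions have the following properties.
\begin{itemize}
\item[(i)] $Y^2=X^3+g(T^3)$, so $\varphi=(X,Y,T)$ is a rational map from $\F$ to $U$.
\item[(ii)] At $\infty$, the function $X$ has a pole and $T$ takes the value $-2$.
\item[(iii)] $T$ is not constant.
\end{itemize}
\end{proposition}

\begin{proof}
(i). By the definition of $s$ we have
$$1+rs-T^3=s^2\left(3(B-A^2)-(A^3-C)s\right)=0,$$
and by the definitions of $A$, $B$, $C$ and $r$ we have
$$\left(\frac{3p^2+es}{2q}\right)^2=r+3p+as^2.$$
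Therefore
\begin{align*}
Y^2&=p^3+d+(3p^2+es)r+(r+3p+as^2)r^2\\
&=(p+r)^3+d+e(rs)+a(rs)^2\;=\;X^3+g(1+rs)\;=\;X^3+g(T^3).
\end{align*}

(ii). We have
\begin{equation}\label{Tplus2}
T+2=3+As=\frac{3(AB-C)}{A^3-C}.
\end{equation}
Since $A$ has a pole at $\infty$ while $B$ and $C$ do not, this vanishes at $\infty$. So $T(\infty)=-2$, and $s=(T-1)/A$ vanishes at $\infty$. By (\ref{values}), the function $X/p=1+3A/p+(3Bs+Cs^2)/p$ then takes the value $\tfrac14$ at $\infty$. Hence $X$ has a pole there.

(iii). By (ii) and (\ref{Tplus2}), it is enough to show that $AB\neq C$. Using $p^3=q^2-d$ we find $A=-p(q^2+3d)/(4q^2)$, and then
\begin{align*}
8q^4(C-AB)&=2e^2q^2-8aq^4+e(q^2-d)(q^2+3d)\\
&=(e-8a)q^4+2e(d+e)q^2-3ed^2.
\end{align*}
If $e=0$, the first coefficient is $-8a\neq0$. If $e\neq0$, the other two coefficients cannot both vanish. As $q$ is transcendental over $k$, it follows that $AB\neq C$.
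\end{proof}

\begin{remark}\label{origin}
This remark, which is not used in the proof, explains where the formulas come from. The substitution $u=t^3$ maps $U$ to the cubic surface $y^2=x^3+g(u)$. Let $R=(p,q)$ be a general point of $\F$, and regard $r$ and $s$ as free parameters. For each $s$, the line
$$r\longmapsto\Big(p+r,\;q+\frac{3p^2+es}{2q}\,r,\;1+rs\Big)$$
is tangent to the cubic surface at $r=0$ and meets it again at $r=3A+3Bs+Cs^2$. So the preimage in $U$ of the tangent plane section, which is the curve $C_R$ of \cite{DW} with $z$ and $w$ interchanged, has the plane model
$$t^3=1+3As+3Bs^2+Cs^3.$$
The tangent to this cubic at $Q=(0,1)$ is $t=1+As$, and $\varphi(R)$ is its third point of intersection with the cubic. If the cubic is smooth and $Q$ is taken as origin, this third point is the sum of the two other points on the line $s=0$. That sum is the point $D_R$ of \cite[Remark 3.1]{DW}.
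\end{remark}

\section{Torsion points on the fibers}\label{torsion}

We use two textbook facts about the absolute logarithmic height of algebraic numbers. First, on an elliptic curve over $\Q$ in Weierstrass form, the $x$-coordinates of the non-zero torsion points over $\overline{\Q}$ have bounded height \cite[Theorem VIII.9.3]{Sil09}. Second, a number field has only finitely many elements of height below a given bound; this is Northcott's theorem \cite[Theorem VIII.5.11]{Sil09}.

\begin{lemma}\label{finite}
If $k$ is finitely generated over $\Q$, then there is a finite set $\Theta\subset k$ with the following property. For every $\delta\in k^*$ and every torsion point $(x,y)\in k^2$ of the elliptic curve $y^2=x^3+\delta$, we have $x^3/\delta\in\Theta$.
\end{lemma}

\begin{proof}
Choose $\gamma$ in an algebraic closure of $k$ with $\gamma^6=\delta$. Then $(x/\gamma^2,y/\gamma^3)$ is a torsion point of the fixed curve $y^2=x^3+1$. So $x/\gamma^2$ is an algebraic number whose height is bounded by an absolute constant, and the same is true of its cube $x^3/\delta$. This cube lies in the algebraic closure of $\Q$ in $k$, which is a number field because $k$ is finitely generated. Hence it lies in a finite set that depends only on $k$.
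\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Assume for now that $k$ is finitely generated over $\Q$. With $\Theta$ as in Lemma \ref{finite}, consider the non-zero polynomial
$$\Psi(x,t)=t\,g(t^3)\prod_{\theta\in\Theta}\big(x^3-\theta g(t^3)\big).$$
By the lemma,
\begin{equation}\label{good}
\text{a point of $U(k)$ with $\Psi\neq0$ has $t\neq0$ and infinite order on a smooth fiber.}
\end{equation}
The condition $\Psi\neq0$ defines a non-empty open subset of $U$. If $S(k)$ is dense, this subset has a rational point, which proves the converse statement.

Now let $P=(x_0,y_0,t_0)\in U(k)$, with $t_0\neq0$, have infinite order on its fiber. Rescaling $z$ by $t_0$ replaces $(a,b,c)$ by $(at_0^6,bt_0^3,c)$, so we may assume that $t_0=1$. Then $\F(k)$ is infinite. Let $\varphi=(X,Y,T)$ be the map of Proposition \ref{multisection}. The function $\Psi(X,T)\in k(\F)$ is non-zero: the factor $Tg(T^3)$ is non-zero by part (iii) of the proposition, and each factor $X^3-\theta g(T^3)$ has a pole at $\infty$ by part (ii). So for all but finitely many $R\in\F(k)$, the point $\varphi(R)\in U(k)$ is defined and satisfies $\Psi\neq0$. Since $T$ is not constant, it takes each value only finitely often. By (\ref{good}), it follows that infinitely many fibers of $\E$ contain a $k$-rational point of infinite order.

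For an arbitrary field $k$ of characteristic 0 we reach the same conclusion by applying the above to the subfield $\Q(a,b,c,x_0,y_0,t_0)$. The Zariski closure of $S(k)$ therefore contains infinitely many distinct irreducible curves, so it is all of $S$.
\end{proof}

\begin{remark}
The same proof works in characteristic $\ell\geq5$, with $\Q$ replaced by $\mathbb{F}_\ell$ in the statement of the theorem. Indeed, Proposition \ref{multisection} only requires 2, 3 and $a$ to be non-zero. In Lemma \ref{finite} the element $x^3/\delta$ is algebraic over $\mathbb{F}_\ell$, so for $\Theta$ one can take the algebraic closure of $\mathbb{F}_\ell$ in $k$, which is a finite field.
\end{remark}

\section{Examples}\label{examples}

In both examples $k=\Q$. The $x$-coordinate of twice a point $R=(p,q)$ of $\F$ is $p+3A$. When $d$ is a non-zero integer and this number is not an integer, $R$ has infinite order by the Lutz--Nagell theorem \cite[Corollary VIII.7.2]{Sil09}.

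\begin{example}
The surface $y^2=x^3+z^6+w^6$ gives a small numerical check of the formulas. Here $d=e=2$. At $R=(-1,1)$ we have $A=\tfrac74$, $B=1$ and $C=0$, so $s=-\tfrac{396}{343}$ and $r=\tfrac{2451}{1372}$. This gives
$$\varphi(R)=\left(\frac{1079}{2^2\cdot7^3},\;\frac{1522079}{2^3\cdot7^6},\;-\frac{50}{49}\right).$$
After clearing denominators, the equation of $U$ at this point reads
$$1522079^2=2316724482241=7^3\cdot1079^3+10^{12}+2^6\cdot7^{12}.$$
\end{example}

\begin{example}
For the surface $y^2=x^3+162z^6+6w^6$ of \cite[Example 7.2]{VA11} and \cite[Example 5.1]{DW}, we have $d=168$ and $e=324$. At the point $R=(1,13)$ used in \cite{DW} we find
$$A=-\frac{673}{676},\qquad B=\frac{162}{169},\qquad C=-\frac{1134}{169},\qquad T=\frac{1798066658}{1768021919}.$$
Since $p+3A=-\tfrac{1343}{676}$, the point $R$ has infinite order. The proof of Theorem \ref{main} shows that the numbers $T(nR)$ take infinitely many values, and that for all but finitely many $n$ the fiber above $(T(nR):1)$ has positive rank, with $\varphi(nR)$ as an explicit point of infinite order.
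\end{example}

\end{document}
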